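\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{examples}{Examples}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ca}{\mathrm{C}^*}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\La}{\Lambda}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
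\newcommand{\fr}{\mathrm{free}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\PSL}{\mathrm{PSL}_2(\bbR)}
\newcommand{\PGL}{\mathrm{PGL}_2(\bbR)}
\newcommand{\vn}{\mathbin{\bar\rtimes}}
\newcommand{\nor}[1]{\left\Vert #1\right\Vert}
\newcommand{\sca}[1]{\langle #1\rangle}

\begin{document}

\title[Orbit equivalence and reduced crossed products]{Orbit Equivalence as an Isomorphism Invariant for Reduced Crossed Products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An automorphic multivariable $\ca$-dynamical system is an action of a free group, and so it has a reduced crossed product. We show that this $\ca$-algebra, with no additional structure, remembers the non-amenable part of the dynamics. Let a free group, or any hyperbolic group, act freely on a compact metrizable space $X$, and let an arbitrary countable group act freely on a compact metrizable space $Y$. If the reduced crossed products are isomorphic, then the actions are Borel orbit equivalent after a measure-hyperfinite set is removed from each space. No invariant measure is required, and the isomorphism need not carry $C(X)$ to $C(Y)$.

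For actions of free groups on separable nuclear $\ca$-algebras we obtain a corresponding identification of the free orbits in the Fell spectra.

As an application, if $\Gamma$ is a finitely generated dense free subgroup of $\PSL$ with algebraic entries, then the purely infinite simple algebra $C(\bbT)\rtimes_r\Gamma$ determines $\Gamma$, up to conjugacy in $\PGL$, among all countable subgroups of $\PSL$.
\end{abstract}

\maketitle

\section{Introduction}

A family $\alpha=(\alpha_1,\dots,\alpha_n)$ of $*$-automorphisms of a $\ca$-algebra $A$ gives rise to operator algebras of two kinds. The tensor algebra and the semicrossed product are non-selfadjoint, while the reduced crossed product $A\rtimes_r\bbF_n$ is a $\ca$-algebra. In both cases one would like to know how much of the system can be read off from the algebra. This paper deals with the selfadjoint case.

The non-selfadjoint theory goes back to Arveson \cite{Arv}. Davidson and Katsoulis \cite{DK} proved that classical systems with isomorphic tensor algebras are piecewise conjugate. Kakariadis and Katsoulis \cite{KK} proved that an isometric isomorphism forces piecewise conjugacy on the Fell spectra for arbitrary $A$, and that unitary equivalence of the correspondences is a complete invariant for the tensor algebras. Katsoulis and Ramsey \cite{KR} extended the latter result to endomorphisms, for completely isometric isomorphisms. Bilich \cite{Bil} showed that piecewise conjugacy itself is not a complete invariant. The arguments of \cite{KK,KR} begin by recovering $A$ as the diagonal of the operator algebra.

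In a $\ca$-crossed product this first step is missing, and much information may be lost. For Cantor minimal systems, Giordano, Putnam and Skau \cite{GPS} showed that only an ordered $K_0$-group survives. All free lattices $\Gamma$ of a given rank in $\PSL$ yield the same algebra $C(\bbT)\rtimes_r\Gamma$ \cite{AD97,LS,Ph}. For this reason the reconstruction theorems of Renault \cite{Ren} and Li \cite{Li} assume that the isomorphism carries $C(X)$ onto $C(Y)$.

These examples come from amenable actions. In the non-amenable case there is a deep rigidity theory for von Neumann algebras. Building on work of Ozawa and Popa \cite{OP}, Popa and Vaes \cite{PV1,PV2} proved that $L^\infty(X,\nu)\vn G$ has a unique Cartan subalgebra for every free ergodic probability measure preserving action of a non-elementary hyperbolic group $G$. Since a $*$-isomorphism preserves traces, it follows that $C(X)\rtimes_r G$ remembers the orbit equivalence relation with respect to each free ergodic \emph{invariant} measure. Houdayer and Vaes \cite{HV} extended the uniqueness theorem to non-amenable actions with a quasi-invariant measure. Their theorem does not pass to $\ca$-algebras in the same way, because there is no trace with which to recognize the representation associated with such a measure. In particular, the argument through traces says nothing about purely infinite crossed products. This leaves two problems:
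\begin{itemize}
\item[(i)] Recover the orbits of a classical system from its reduced crossed product alone, without invariant measures.
\item[(ii)] Find a counterpart, for reduced crossed products, of the theorem of Kakariadis and Katsoulis on Fell spectra.
\end{itemize}

We solve both problems up to the amenable part of the dynamics. Let $G$ be a hyperbolic group and $\La$ any countable group, acting freely on compact metrizable spaces $X$ and $Y$. Theorem~\ref{T:main} shows that every $*$-isomorphism $C(X)\rtimes_rG\to C(Y)\rtimes_r\La$ induces a Borel orbit equivalence between invariant Borel sets $X_0\subseteq X$ and $Y_0\subseteq Y$ with measure-hyperfinite complements. Thus a single Borel map is an orbit equivalence for all non-amenable ergodic quasi-invariant measures at once. Theorem~\ref{T:fell} matches the free orbits in the Fell spectra, off amenable sets, when the coefficients are separable and nuclear. For a natural family of traceless algebras we reach a complete invariant. Theorem~\ref{T:circle} shows that, in contrast to the case of lattices, $C(\bbT)\rtimes_r\Gamma$ determines the conjugacy class of a \emph{dense} free subgroup $\Gamma\subseteq\PSL$ of finite rank with algebraic entries.

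Our method is to follow the irreducible representations attached to individual orbits. A pure state of the crossed product either comes from an orbit or is singular with respect to the canonical expectation. Theorem~\ref{T:key} says that an equivariant family of singular states can only be indexed by an amenable action. Its proof combines weak amenability and bi-exactness in a tensor product with a second crossed product. This idea is taken from Popa and Vaes \cite{PV2}, and the use of a nuclear boundary algebra is due to Ozawa \cite{Oz04}. The uniqueness theorems for Cartan subalgebras are not used. The application to the circle relies on the spectral gap theorem of Boutonnet, Ioana and Salehi Golsefidy \cite{BISG} and adapts a method of Ioana \cite{Io}.

In the last section we discuss the hypotheses and what remains open.

\section{Preliminaries}

Acting groups are countable and discrete, $\ca$-algebras are unital, and $\otimes$ is the minimal tensor product. A state and its normal extension to the bidual are denoted by the same symbol. For a state $\phi$ and a unitary $v$ in the bidual we put $v\cdot\phi=\phi(v^*\,\cdot\,v)$. We write $|x|^2=x^*x$, and ucp means unital and completely positive.

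Let $\alpha$ be an action of $G$ on $A$ and let $\fA=A\rtimes_rG$, with canonical unitaries $u_g$ and conditional expectation $E\colon\fA\to A$. We regard $A^{**}$ as a subalgebra of $\fA^{**}$. The von Neumann crossed product $A^{**}\vn G$ is a normal quotient of $\fA^{**}$, and the image of $v\in\fA^{**}$ is denoted by $\bar v$. The bar is omitted for elements of $\fA$ and of $A^{**}$. For a second action $\beta$ of $\La$ on $B$ we write $\fB=B\rtimes_r\La$, with unitaries $v_h$.

The group $G$ acts on the Fell spectrum $\hat A$ by $g[\rho]=[\rho\circ\alpha_g^{-1}]$. Let $\hat A_\fr$ be the set of points with trivial stabilizer. For $[\rho]\in\hat A_\fr$ the induced representation $\Ind\rho$ of $\fA$ is irreducible, and two such representations are equivalent exactly when they come from the same orbit.

When $A=C(X)$, with $X$ compact and metrizable, we regard bounded Borel functions as elements of $A^{**}$. An invariant Borel set then gives a central projection of $\fA^{**}$. For $x\in X$ let $\phi_x(a)=E(a)(x)$, so that $\phi_{gx}=u_g\cdot\phi_x$. The GNS representation $\pi_x$ of $\phi_x$ is induced from evaluation at $x$. For $x\in X_\fr$ it is the natural representation on $\ell^2(Gx)$.

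\begin{definition}
A group $G$ is \emph{weakly amenable} if there are finitely supported functions on $G$ which tend to $1$ pointwise and are uniformly bounded as Herz--Schur multipliers. It is \emph{bi-exact} if left translation is a topologically amenable action on the spectrum of
\[
\cS=\{f\in\ell^\infty(G)\mid f(\,\cdot\,t)-f\in c_0(G)\text{ for all }t\in G\}.
\]
We call $G$ \emph{admissible} if it has both properties.
\end{definition}

If $G$ is bi-exact then it is exact, and $(A\otimes\cS)\rtimes_rG$ is nuclear whenever $A$ is nuclear. See \cite[Chapters 4, 5, 12 and 15]{BO}.

\begin{examples}
Every hyperbolic group is admissible, by \cite{Oz08} and \cite[Section 5.3]{BO}. This includes $\bbF_n$, and therefore covers all automorphic multivariable systems.
\end{examples}

A \emph{nonsingular $\La$-space} is a standard probability space $(\Om,\eta)$ with a Borel action of $\La$ that preserves null sets. It is \emph{amenable} if there is a sequence of measurable partitions of unity $(m^j_s)_{s\in\La}$ on $\Om$ such that
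\begin{equation}\label{eq:reiter}
\sum_{s\in\La}|m^j_{hs}-h\cdot m^j_s|\longrightarrow0\quad\text{in measure, for every }h\in\La,
\end{equation}
where $h\cdot m=m\circ h^{-1}$. This is equivalent to Zimmer's definition, and to injectivity of $L^\infty(\Om)\vn\La$ \cite{AD79,ADR}. Amenability clearly passes to extensions.

\begin{definition}
An invariant set $S\subseteq\hat B$ is \emph{amenable} if the following holds. Whenever a nonsingular $\La$-space $(\Om,\eta)$ carries a Borel family $(\sigma_\om)$ of pure states of $B$ whose classes satisfy $[\sigma_\om]\in S$ and $[\sigma_{h\om}]=h[\sigma_\om]$ almost everywhere, the space $(\Om,\eta)$ is amenable.
\end{definition}

If $B=C(Y)$ and $S\subseteq Y$ is Borel, this says that every quasi-invariant probability measure on $S$ is amenable. If moreover $S\subseteq Y_\fr$, then by the Connes--Feldman--Weiss theorem \cite{CFW} it says that $S$ is \emph{measure-hyperfinite}: for every probability measure on $S$, the orbit relation is hyperfinite off a null set.

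\section{Equivariant families of singular states}

The goal of this section is Theorem~\ref{T:key}, on which all our results rest. We first identify the pure states that do not come from orbits.

\begin{definition}
A state $\phi$ of $\fA=A\rtimes_rG$ is \emph{singular} if for every $\eps>0$ there is $x\in\fA$ with $0\le x\le1$, $\phi(1-x)<\eps$ and $\phi(E(x))<\eps$.
\end{definition}

\begin{lemma}\label{L:pure}
Assume that every stabilizer of the action on $\hat A$ is trivial or infinite. If a pure state $\phi$ of $\fA$ is not singular, then its GNS representation $\pi$ is equivalent to $\Ind\rho$ for some $[\rho]\in\hat A_\fr$.
\end{lemma}

\begin{proof}
By Kaplansky's density theorem, $\phi$ and $\phi\circ E$ are not disjoint. The latter state is normal on $M=A^{**}\vn G$. Hence $\pi$ extends normally to $M$ and identifies $Mz$ with $B(H_\pi)$, for some minimal central projection $z$.

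The element $E(z)$ is central in $A^{**}$ and $G$-invariant, so it is central in $M$. Thus $E(z)z=cz$ for a scalar $c$. Applying the faithful map $E$ shows that $c>0$. Then $x\mapsto c^{-1}E(x)z$ is a normal conditional expectation of $Mz$ onto $A^{**}z$. The range of a normal conditional expectation on $B(H)$ is atomic \cite{Tom}. Therefore $\pi|_A$ contains an irreducible representation $\rho$.

Let $r\in A^{**}$ be the central support of $\rho$ and let $G_0$ be the stabilizer of $[\rho]$. Then
\[
rMr=(A^{**}r)\vn G_0\simeq B(H_\rho)\mathbin{\bar\otimes}L,
\]
where $L$ is a twisted group von Neumann algebra of $G_0$. Since $rz\ne0$, the finite algebra $L$ has a non-zero finite dimensional summand. If $G_0$ were infinite, the canonical unitaries of $L$ would tend weakly to $0$, which is impossible in such a summand. So $G_0$ is finite, and hence trivial. Now $\Ind\rho$ is an irreducible normal representation of $M$ that does not annihilate $r$. Also $r\le z$, because $rMr$ is a factor. Hence $\Ind\rho$ is equivalent to $\pi$.
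\end{proof}

We shall need certain elements of the bidual. Let $\fA^\sigma$ be the smallest subset of $\fA^{**}$ that contains $\fA$ and is closed under weak* limits of sequences. It is a $\ca$-algebra. If $(\phi_\om)$ is a Borel family of states and $v\in\fA^\sigma$, then $\om\mapsto\phi_\om(v)$ is Borel. By dominated convergence, evaluation at $v$ commutes with integration of the family.

\begin{definition}
An element $v\in\fA^\sigma$ is \emph{tame} if for every state $\rho$ of $A$ and every $\eps>0$ there are $a\in\fA$ and $c\in A^{**}$ such that
\begin{equation}\label{eq:tame}
|v-a|^2+|v^*-a^*|^2\le c\quad\text{and}\quad\rho(c)<\eps^2.
\end{equation}
\end{definition}

The inequality $|x+y|^2\le2|x|^2+2|y|^2$ shows that the tame elements form a norm closed subspace containing $\fA$. By averaging states, the same $c$ can be made small for finitely many states. It follows that this subspace is stable under multiplication by unitaries of $A$.

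The next two lemmas are essentially known; compare \cite{Mat,BEW} for the first.

\begin{lemma}\label{L:exact}
If $G$ is exact, then the inclusion $A^{**}\subseteq\fA^{**}$ and the unitaries $u_g$ define a $*$-homomorphism $A^{**}\rtimes_rG\to\fA^{**}$.
\end{lemma}

\begin{proof}
The map $\delta(au_g)=au_g\otimes\lambda_g$ embeds $\fA$ in $\fA\otimes\ca_r(G)$, so $\delta^{**}$ is isometric. Exactness of $\ca_r(G)$ implies that the natural map
\[
\iota\colon\fA^{**}\otimes\ca_r(G)\to(\fA\otimes\ca_r(G))^{**}
\]
is contractive \cite[Section 9.2]{BO}. For a finite sum with $a_g\in A^{**}$ we have $\delta^{**}(\sum a_gu_g)=\iota(\sum a_gu_g\otimes\lambda_g)$. By Fell's absorption principle, the norm of $\sum a_gu_g\otimes\lambda_g$ is the reduced norm.
\end{proof}

\begin{lemma}\label{L:section}
Let $G$ be admissible and let $M=A^{**}\vn G$, where $A$ is arbitrary. There is a ucp map $\Psi\colon M\to\fA^{**}$ which is the identity on $\fA$ and on $A^{**}$. Moreover $\Psi(\bar v)=v$ for every tame $v$, and
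\[
\Psi(\bar v^*x\bar v)=v^*\Psi(x)v
\]
for every tame unitary $v$ and every $x\in M$.
\end{lemma}

\begin{proof}
Put $Q=A^{**}\rtimes_rG\subseteq M$. Weak amenability gives uniformly completely bounded maps $M\to Q$ that converge pointwise to the identity on $Q$. A point-weak* cluster point $M\to Q^{**}$ extends to a completely bounded projection of $M^{**}$ onto $Q^{**}$. We use the theorem of Christensen and Sinclair, Haagerup, and Pisier \cite{CS,Pis}: if a von Neumann algebra has a completely bounded projection onto a von Neumann subalgebra, then it has a conditional expectation onto that subalgebra. Restrict such an expectation to $M$, and compose it with the normal $*$-homomorphism $Q^{**}\to\fA^{**}$ provided by Lemma~\ref{L:exact}. This gives $\Psi$.

Let $v$ be tame and let $\phi$ be a state of $\fA$. Choose $a,c$ as in \eqref{eq:tame} for $\rho=\phi|_A$. The Schwarz inequality gives $|\Psi(\bar v)-a|^2\le\Psi(c)=c$. Hence $\phi(|\Psi(\bar v)-v|^2)\le4\eps^2$. As $\phi$ and $\eps$ are arbitrary, $\Psi(\bar v)=v$. If $v$ is unitary, then $\bar v$ therefore lies in the multiplicative domain of $\Psi$.
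\end{proof}

\begin{theorem}\label{T:key}
Let an admissible group $G$ act on a separable nuclear $\ca$-algebra $A$, and let $\fA=A\rtimes_rG$. Let an exact group $\La$ act on a separable $\ca$-algebra $B$, and let $\kappa\colon B\rtimes_r\La\to\fA^{**}$ be a unital $*$-homomorphism whose range consists of tame elements.

Let $(\Om,\eta)$ be a nonsingular $\La$-space with a Borel family $(\phi_\om)$ of singular states of $\fA$. Suppose that for each $h\in\La$ there is a measurable map $w_h$ from $\Om$ to the unitary group of $B$ such that
\[
\phi_{h\om}=\kappa(w_h(\om)v_h)\cdot\phi_\om\quad\text{for almost every }\om.
\]
Then $(\Om,\eta)$ is amenable.
\end{theorem}

\begin{proof}
Write $L^\infty=L^\infty(\Om,\eta)$. Let $P=L^\infty\rtimes_r\La$ be the reduced $\ca$-crossed product, with unitaries $s_h$ and expectation $E_P$. Let $G$ act on $C=P\otimes A$ through the second factor, and put
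\[
\fC=C\rtimes_rG=P\otimes\fA,\qquad\fN_0=(A\otimes\cS)\rtimes_rG,\qquad\fN=P\otimes\fN_0 .
\]
We assemble the $\phi_\om$ into one state of $\fC$, and then extend it to $\fN$ without losing its covariance.

\smallskip\noindent\textit{Step 1: a singular state of $\fC$.}
Define
\[
\Phi(p\otimes x)=\int_\Om E_P(p)(\om)\,\phi_\om(x)\,d\eta(\om).
\]
This is $E_P\otimes\mathrm{id}$ followed by a state of $L^\infty\otimes\fA$. Hence it is a state, and $\Phi(zx)=\Phi(xz)$ for $z\in L^\infty$ and $x\in\fC$.

The state $\Phi$ is singular. Indeed, given $\eps>0$, choose $x(\om)$ measurably from a countable dense set of positive contractions in $\fA$ so that $\phi_\om(1-x(\om))$ and $\phi_\om(E(x(\om)))$ are less than $\eps$. After a change on a set of measure less than $\eps$, the function $x$ takes finitely many values. Then $x\in L^\infty\otimes\fA$, and both $\Phi(1-x)$ and $\Phi(E(x))$ are less than $2\eps$.

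For each $h\in\La$, cover $\Om$ up to a null set by countably many Borel sets $D$ with two properties: $w_h(D)$ is relatively compact, and the density of $h_*(1_D\eta)$ with respect to $\eta$ is bounded. For such a pair $(h,D)$, write $d=1_D$ and let $k\in L^\infty$ be the positive square root of this density. Let $w\in L^\infty\otimes B$ be the unitary equal to $w_h$ on $D$ and to $1$ elsewhere. Put
\[
U=s_h\,(\mathrm{id}\otimes\kappa)(w)\,\kappa(v_h)\in\fC^{**}.
\]
The element $s_h^*U$ is a norm limit of sums of elements $z\otimes\kappa(b)$, with $z\in L^\infty$ and $b\in B\rtimes_r\La$. These are tame for the crossed product $C\rtimes_rG$, so $U$ is a tame unitary. For $p\in P$ and $x\in\fA$ the hypothesis gives
\[
\Phi(dU^*(p\otimes x)Ud)=\int_DE_P(p)(h\om)\,\phi_{h\om}(x)\,d\eta(\om)=\Phi(k(p\otimes x)k).
\]
By normality,
\begin{equation}\label{eq:cov}
\Phi(dU^*xUd)=\Phi(kxk)\quad\text{for all }x\in\fC^{**}.
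\end{equation}

\smallskip\noindent\textit{Step 2: almost covariant vectors that escape to infinity.}
Let $M=C^{**}\vn G$. We recall its standard form \cite{Ha75,Ha78}. Let $C^{**}$ act standardly on $H_0$, with conjugation $J_0$, and let $V_g$ be the canonical implementation of the action. Then $M$ acts standardly on $K=H_0\otimes\ell^2(G)$ by $c\mapsto c\otimes1$ and $u_g\mapsto V_g\otimes\lambda_g$, with conjugation
\[
J(\xi\otimes\delta_g)=V_g^*J_0\xi\otimes\delta_{g^{-1}}.
\]
The positive cone $\cP$ is fixed pointwise by $J$ and is stable under $xJxJ$ for $x\in M$. Each normal positive functional is the vector functional $\psi_\xi$ of a unique $\xi\in\cP$, and
\begin{equation}\label{eq:PS}
\nor{\xi-\xi'}^2\le\nor{\psi_\xi-\psi_{\xi'}}\quad\text{for }\xi,\xi'\in\cP.
\end{equation}

Apply Lemma~\ref{L:section} to $C$ and put $\Phi'=\Phi\circ\Psi$. This state of $M$ agrees with $\Phi$ on $\fC$ and on $C^{**}$, and it is centralized by $L^\infty$. It satisfies \eqref{eq:cov} for all $x\in M$, with $\bar U$ in place of $U$. Choose a net of normal states $\psi_i$ of $M$ converging weak* to $\Phi'$. For every pair $(h,D)$ and every unitary $z\in L^\infty$, the functionals
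\begin{equation}\label{eq:day}
\psi_i(d\bar U^*\,\cdot\,\bar Ud)-\psi_i(k\,\cdot\,k)\quad\text{and}\quad\psi_i(z^*\,\cdot\,z)-\psi_i
\end{equation}
tend to $0$ weakly in $M_*$. By Day's convexity argument we may assume that they all tend to $0$ in norm, while still $\psi_i\to\Phi'$ weak*.

Let $\xi_i\in\cP$ represent $\psi_i$. By \eqref{eq:PS} we have $\nor{zJzJ\xi_i-\xi_i}\to0$ for unitaries $z\in L^\infty$. By linearity, $\nor{z\xi_i-Jz^*J\xi_i}\to0$ for all $z\in L^\infty$. Put $R=J\bar UJ$, which is a unitary in $M'$. The vectors $R\bar Ud\xi_i$ and $k\xi_i$ are then asymptotic to
\[
(\bar Ud)J(\bar Ud)J\xi_i\in\cP\quad\text{and}\quad k^{1/2}Jk^{1/2}J\xi_i\in\cP,
\]
respectively. Thus \eqref{eq:PS} and \eqref{eq:day} give
\begin{equation}\label{eq:vec}
\nor{R\bar Ud\xi_i-k\xi_i}\longrightarrow0.
\end{equation}

Let $e_g$ be the projection onto $H_0\otimes\delta_g$. It commutes with $C$, and $e_gxe_g=E(x)e_g$ for $x\in\fC$. If $0\le x\le1$, then $\nor{x^{1/2}e_g\xi_i}^2\le\psi_i(E(x))$, and so
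\[
\nor{e_g\xi_i}^2=\sca{(1-x)\xi_i,e_g\xi_i}+\sca{x\xi_i,e_g\xi_i}\le\psi_i(1-x)^{1/2}+\psi_i(E(x))^{1/2}.
\]
Since $\psi_i\to\Phi$ on $\fC$ and $\Phi$ is singular, we conclude that
\begin{equation}\label{eq:escape}
\nor{e_g\xi_i}\longrightarrow0\quad\text{for every }g\in G.
\end{equation}

\smallskip\noindent\textit{Step 3: a covariant extension to $\fN$.}
Represent $\fN=(C\otimes\cS)\rtimes_rG$ on $K$ by letting $\cS$ act by multiplication on $\ell^2(G)$. After passing to a subnet, the vector states of the $\xi_i$ converge to a state $\tilde\Phi$ of $\fN$ that extends $\Phi$. We claim that for every pair $(h,D)$,
\begin{equation}\label{eq:cov2}
\tilde\Phi(dU^*TUd)=\tilde\Phi(kTk)\quad\text{for all }T\in\fN^{**}.
\end{equation}

By normality it suffices to consider a contraction $T\in\fN$. Fix $0<\eps<1$, and choose $a\in\fC$ and $c\in C^{**}$ as in \eqref{eq:tame} for $U$ and $\Phi|_C$. Put
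\[
R_a=JaJ\in M',\qquad\zeta_i=\bar Ud\xi_i,\qquad\zeta_i'=k\xi_i.
\]
Since $J\xi_i=\xi_i$ and $\psi_i(c)\to\Phi(c)<\eps^2$, we eventually have
\begin{equation}\label{eq:right}
\nor{(R-R_a)\zeta_i}\le\eps\quad\text{and}\quad\nor{(R-R_a)^*\zeta_i'}\le\nor{k}\eps.
\end{equation}

Next consider the commutator $[T,R_a]$. The algebra $JCJ$ commutes with every $e_g$, and hence with $\cS$. The operator $Ju_tJ$ is a right translation of $\ell^2(G)$, so its commutator with $f\in\cS$ is a function in $c_0(G)$ times that translation. Finally, $\fC$ commutes with $R_a$. Approximating $a$ and $T$ by finite sums, we see that $[T,R_a]$ is a norm limit of operators with range in $\sum_{g\in F}e_gK$, for finite sets $F\subseteq G$. As $k$ commutes with $e_g$, \eqref{eq:escape} yields
\begin{equation}\label{eq:comm}
\sca{[T,R_a]\zeta_i,\zeta_i'}\longrightarrow0.
\end{equation}

Write $\approx$ when the difference is eventually bounded by $\eps$ times a constant depending only on $\nor{k}$. By \eqref{eq:vec}, \eqref{eq:right} and \eqref{eq:comm},
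\begin{align*}
\sca{T\zeta_i',\zeta_i'}&\approx\sca{TR\zeta_i,\zeta_i'}\approx\sca{TR_a\zeta_i,\zeta_i'}\\
&\approx\sca{T\zeta_i,R_a^*\zeta_i'}\approx\sca{T\zeta_i,R^*\zeta_i'}\approx\sca{T\zeta_i,\zeta_i}.
\end{align*}
The projection $d$ centralizes $\Phi$, so $\Phi(dcd)\le\Phi(c)<\eps^2$. Hence
\[
\nor{\zeta_i-ad\xi_i}^2\le\psi_i(dcd)<\eps^2
\]
eventually. Passing to the limit gives $\tilde\Phi(kTk)\approx\tilde\Phi(da^*Tad)$. On the other hand $\tilde\Phi$ agrees with $\Phi$ on $\fC^{**}$, so $\tilde\Phi(|(U-a)d|^2)\le\Phi(dcd)<\eps^2$. Therefore $\tilde\Phi(da^*Tad)\approx\tilde\Phi(dU^*TUd)$. Letting $\eps\to0$ proves \eqref{eq:cov2}.

\smallskip\noindent\textit{Step 4: amenability.}
The algebra $\fN_0$ is nuclear, so $\fN_0^{**}$ is injective. It contains $\fA^{**}$. Hence $\kappa$ extends to a ucp map
\[
(B\otimes\ell^\infty(\La))\rtimes_r\La\longrightarrow\fN_0^{**}.
\]
Let $\chi$ be its restriction to $\ell^\infty(\La)$. Since $B\rtimes_r\La$ lies in the multiplicative domain, each $\chi(p)$ commutes with $\kappa(B)$, and $\kappa(v_h)^*\chi(p)\kappa(v_h)=\chi(h^{-1}\cdot p)$. Inside $\fN^{**}$, the element $\chi(p)$ also commutes with $P$.

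For $0\le p\le1$, the functional $z\mapsto\tilde\Phi(z\chi(p))$ on $L^\infty$ is positive and dominated by $\eta$. So there is a unital positive map $\Theta\colon\ell^\infty(\La)\to L^\infty$ with
\[
\int z\,\Theta(p)\,d\eta=\tilde\Phi(z\chi(p)).
\]
Take $T=z\chi(p)$ in \eqref{eq:cov2}. Then $U^*TU=(z\circ h)\chi(h^{-1}\cdot p)$, and we obtain
\[
\int_D(z\circ h)\,\Theta(h^{-1}\cdot p)\,d\eta=\int k^2z\,\Theta(p)\,d\eta=\int_D(z\circ h)\,(\Theta(p)\circ h)\,d\eta.
\]
As $z$ is arbitrary and the sets $D$ cover $\Om$, the map $\Theta$ is equivariant.

Since $\La$ is exact, there are finitely supported partitions of unity $(p^j_s)_{s\in\La}$ in $\ell^\infty(\La)$ such that $\sum_s|p^j_{hs}-h\cdot p^j_s|\to0$ uniformly, for each $h$ \cite[Section 5.1]{BO}. The functions $m^j_s=\Theta(p^j_s)$ satisfy \eqref{eq:reiter}.
\end{proof}

\section{The main results}

Let $\theta\colon A\rtimes_rG\to B\rtimes_r\La$ be a $*$-isomorphism. We say that $[\rho]\in\hat A_\fr$ and $[\sigma]\in\hat B_\fr$ are \emph{matched} if $\Ind\rho$ is equivalent to $(\Ind\sigma)\circ\theta$. Let $\hat A_\theta$ and $\hat B_\theta$ be the sets of points that have a match. These sets are invariant, and matching is a bijection between their orbit spaces. A priori they could be empty. Our first theorem says that they contain all the free non-amenable dynamics.

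\begin{theorem}\label{T:fell}
Let $G$ and $\La$ be torsion-free admissible groups, for instance $\bbF_n$ and $\bbF_m$, acting on separable nuclear $\ca$-algebras $A$ and $B$. Every $*$-isomorphism $\theta\colon A\rtimes_rG\to B\rtimes_r\La$ induces a bijection
\[
\hat A_\theta/G\longrightarrow\hat B_\theta/\La,
\]
and the sets $\hat A_\fr\setminus\hat A_\theta$ and $\hat B_\fr\setminus\hat B_\theta$ are amenable.
\end{theorem}

\begin{proof}
By symmetry it is enough to treat $B$. Let $(\sigma_\om)$ be a Borel family of pure states of $B$ over a nonsingular $\La$-space, with classes in $\hat B_\fr\setminus\hat B_\theta$ and $[\sigma_{h\om}]=h[\sigma_\om]$. The states $\phi_\om=\sigma_\om\circ E\circ\theta$ are pure, and they are singular by Lemma~\ref{L:pure}.

By Kadison's transitivity theorem there are unitaries $w_h(\om)\in B$ such that $\sigma_{h\om}=w_h(\om)\cdot(\sigma_\om\circ\beta_h^{-1})$. The unitary group of $B$ is Polish, so the Jankov--von Neumann theorem \cite{Kec} allows us to choose them measurably. Then
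\[
\phi_{h\om}=\theta^{-1}(w_h(\om)v_h)\cdot\phi_\om,
\]
and Theorem~\ref{T:key} applies with $\kappa=\theta^{-1}$.
\end{proof}

For classical systems we improve this in two ways. The bijection of orbits lifts to a Borel bijection of points, and the second group may be arbitrary. Each improvement needs a lemma.

\begin{lemma}\label{L:match}
Let $G$ and $\La$ act in a Borel way on standard Borel spaces $X_0$ and $Y_0$. Let $Z\subseteq X_0\times Y_0$ be a $(G\times\La)$-invariant Borel set that induces a bijection $X_0/G\to Y_0/\La$. Suppose that there is a Borel function $t\colon Z\to[0,1]$ with $\sum_yt(x,y)=1$ for every $x$ and $\sum_xt(x,y)=1$ for every $y$. Then $Z$ contains the graph of a Borel bijection $X_0\to Y_0$.
\end{lemma}

\begin{proof}
Let $\mathcal R$ be the countable Borel equivalence relation on $X_0\sqcup Y_0$ with classes $Gx\sqcup\La y$, for $(x,y)\in Z$. By the Lusin--Novikov theorem, $Z$ is a countable union of graphs of partial Borel injections. Using them successively on the points not yet paired, we obtain a maximal Borel partial bijection inside $Z$. In each class at least one of the two orbits is completely paired.

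Let $X_1\sqcup Y_1$ be the union of the classes that have an unpaired point in $X_0$. We claim that neither $X_1$ nor $Y_1$ carries an invariant probability measure. Such a measure would extend to an $\mathcal R$-invariant $\sigma$-finite measure $\mu$ on $X_1\sqcup Y_1$ \cite[Section 3]{DJK}. Invariance gives
\[
\mu(X_1)=\int_{X_1}\sum_yt(x,y)\,d\mu(x)=\int_{Y_1}\sum_xt(x,y)\,d\mu(y)=\mu(Y_1),
\]
so both numbers equal $1$. The paired part of $X_1$ also has measure $\mu(Y_1)$. Thus the unpaired part is null. It meets every class, so $\mu=0$, a contradiction.

By Nadkarni's theorem, a countable Borel equivalence relation without an invariant probability measure is compressible. Moreover, a compressible Borel set can be mapped onto its saturation by a Borel bijection that preserves each class. For both facts see \cite{DJK}. Hence $X_1$ and $Y_1$ can each be mapped in this way onto $X_1\sqcup Y_1$, and so onto one another. The classes with an unpaired point in $Y_0$ are treated symmetrically. On the remaining classes we keep the original pairing.
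\end{proof}

\begin{lemma}\label{L:transfer}
Let $G$ and $\La$ be exact, $\fA=C(X)\rtimes_rG$ and $\fB=C(Y)\rtimes_r\La$. Let $\tau\colon X_0\to Y_0$ be a Borel orbit equivalence between invariant Borel subsets of $X_\fr$ and $Y_\fr$. Then there is a $*$-isomorphism
\[
\kappa_0\colon\fB^{**}1_{Y_0}\longrightarrow\fA^{**}1_{X_0}
\]
such that $\kappa_0(f)=f\circ\tau$ for bounded Borel functions $f$ on $Y_0$. Moreover, the elements of $\kappa_0(\fB1_{Y_0})$ are tame in $\fA^{**}$, and those of $\kappa_0^{-1}(\fA1_{X_0})$ are tame in $\fB^{**}$.
\end{lemma}

\begin{proof}
For $h\in\La$ let $D_{h,g}=\{x\in X_0\mid\tau(gx)=h\tau(x)\}$. By freeness, each of the families $(D_{h,g})_g$ and $(gD_{h,g})_g$ partitions $X_0$. Hence
\[
\tilde v_h=\sum_{g\in G}u_g1_{D_{h,g}}
\]
converges strongly to a unitary of $\fA^{**}1_{X_0}$. Together with $f\mapsto f\circ\tau$, these unitaries form a covariant representation of $(C(Y),\La)$.

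Given a finite sum $b=\sum f_hv_h$, put $b'=\sum(f_h\circ\tau)\tilde v_h$. There are Borel sets $D_j\uparrow X_0$ such that $b'1_{D_j}$ is a finite sum $\sum a_gu_g$ with bounded Borel coefficients. Point evaluations separate Borel functions, so Lemma~\ref{L:exact} gives
\[
\nor{b'1_{D_j}}\le\sup_{x\in X_0}\nor{\pi_x(b'1_{D_j})}\le\sup_{x\in X_0}\nor{\pi_{\tau(x)}(b)}\le\nor{b}.
\]
Here we used that $\tau$ identifies $\pi_x(b')$ on $\ell^2(Gx)$ with $\pi_{\tau(x)}(b)$ on $\ell^2(\La\tau(x))$. Thus $\nor{b'}\le\nor b$, and $b\mapsto b'$ extends to a normal $*$-homomorphism $\kappa_0\colon\fB^{**}\to\fA^{**}1_{X_0}$. By a monotone class argument it sends every bounded Borel function $f$ to $f\circ\tau$.

Let $\kappa_1$ be the map obtained in the same way from $\tau^{-1}$. Then $\kappa_1(u_g1_{D_{h,g}})=v_h1_{\tau(D_{h,g})}$, and so $\kappa_1\kappa_0(b)=b1_{Y_0}$ for all $b\in\fB^{**}$. By symmetry, the two maps restrict to mutually inverse isomorphisms.

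For tameness it suffices to consider $\tilde v_hf$ with $f$ a bounded Borel function. This element lies in $\fA^\sigma$. Each term $u_g1_{D_{h,g}}f$ is tame, because continuous functions are dense in $L^2$ of every finite measure. If $x_F$ is the sum of the terms with $g$ outside a finite set $F$, then
\[
|x_F|^2+|x_F^*|^2\le\nor f^2\sum_{g\notin F}\bigl(1_{D_{h,g}}+1_{gD_{h,g}}\bigr).
\]
The right side decreases pointwise to $0$ as $F\uparrow G$. Hence $\tilde v_hf$ is tame.
\end{proof}

We now prove the main theorem. Its hypotheses on the actions hold automatically when both actions are free.

\begin{theorem}\label{T:main}
Let an admissible group $G$ act on a compact metrizable space $X$, with every stabilizer trivial or infinite. Let a countable group $\La$ act on a compact metrizable space $Y$, with $Y\setminus Y_\fr$ amenable. Let
\[
\theta\colon C(X)\rtimes_rG\longrightarrow C(Y)\rtimes_r\La
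\]
be a $*$-isomorphism. Then there are invariant Borel sets $X_0\subseteq X_\fr$ and $Y_0\subseteq Y_\fr$, and a Borel bijection $\tau\colon X_0\to Y_0$, such that:
\begin{enumerate}
\item $\tau(Gx)=\La\tau(x)$, and $\pi_x$ is equivalent to $\pi_{\tau(x)}\circ\theta$, for all $x\in X_0$;
\item $X_\fr\setminus X_0$ and $Y_\fr\setminus Y_0$ are measure-hyperfinite.
\end{enumerate}
The assumption on $Y\setminus Y_\fr$ may be omitted if $\La$ is admissible and its stabilizers are trivial or infinite. In particular, the conclusion holds for any two actions of finitely generated free groups.
\end{theorem}

\begin{proof}
Identify the two crossed products through $\theta$ and call the algebra $\fA$. The words singular and tame will refer to the decomposition $\fA=C(X)\rtimes_rG$. The group $\La$ is exact, since $\ca_r(\La)$ embeds in the nuclear algebra $(C(X)\otimes\cS)\rtimes_rG$.

For $x\in X_\fr$, the projection $p_x=1_{\{x\}}$ satisfies $p_xap_x=\phi_x(a)p_x$ for $a\in\fA$. So it is minimal in $\fA^{**}$ and is the support of $\phi_x$. Define $q_y$ for $y\in Y_\fr$ in the same way, and put
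\[
t(x,y)=\nor{p_xq_y}^2=\phi_x(q_y)=\phi_y(p_x).
\]
This function is Borel. Indeed, it is the decreasing limit of the continuous functions $(x,y)\mapsto\phi_x(f_{j,y})$, where $f_{j,y}=\max\{0,1-j\operatorname{dist}(\cdot,y)\}$.

Let $Z$ be the set of matched pairs $(x,y)$. A pair is matched exactly when $p_x$ and $q_y$ are equivalent projections, and this happens exactly when $t(x,hy)>0$ for some $h\in\La$. Thus $Z$ is Borel with countable sections, and its projections $X_0$ and $Y_0$ are Borel. For $(x,y)\in Z$, the families $(p_{gx})_g$ and $(q_{hy})_h$ are the rank one projections of two orthonormal bases in the same irreducible representation. Hence $t$ has all row and column sums equal to $1$ on $Z$. Lemma~\ref{L:match} now gives $\tau$ satisfying (1).

If $y\in Y_\fr\setminus Y_0$, then $\phi_y$ is singular by Lemma~\ref{L:pure}. Also $\phi_{hy}=v_h\cdot\phi_y$. Apply Theorem~\ref{T:key} with $B=\bbC$ and the inclusion $\ca_r(\La)\subseteq\fA$. It follows that $Y_\fr\setminus Y_0$ is amenable. If $\La$ is admissible with trivial or infinite stabilizers, we finish by symmetry.

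In the general case we now know that $Y\setminus Y_0$ is amenable, and it remains to treat $X_\fr\setminus X_0$. The projection $1_{Y_0}$ is central in $\fA^{**}$ and the states $\phi_x$ are pure. So $X_\fr\setminus X_0$ splits into the invariant Borel sets $X'$, where $\phi_x(1_{Y_0})=1$, and $X''$, where $\phi_x(1_{Y_0})=0$.

\smallskip\noindent\textit{Claim 1. The set $X'$ is amenable.}

Let $\kappa_0\colon\fA^{**}1_{Y_0}\to\fA^{**}1_{X_0}$ be the isomorphism of Lemma~\ref{L:transfer}. For $x\in X'$ define
\[
\phi'_x(a)=\phi_x\bigl(\kappa_0^{-1}(a1_{X_0})\bigr),\quad a\in\fA.
\]
This is a Borel family, because $\kappa_0^{-1}(a1_{X_0})\in\fA^\sigma$. The state $\phi'_x$ is pure, with support $\kappa_0(p_x)\le1_{X_0}$.

Suppose that $\phi'_x$ is not singular. By Lemma~\ref{L:pure}, the projection $\kappa_0(p_x)$ is equivalent to $p_{x_1}$ for some $x_1\in X_\fr$, and necessarily $x_1\in X_0$. But $p_{x_1}=\kappa_0(q_{\tau(x_1)})$. So $p_x$ is equivalent to $q_{\tau(x_1)}$, which contradicts $x\notin X_0$. Thus every $\phi'_x$ is singular.

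Define a unital $*$-homomorphism $\kappa\colon\ca_r(G)\to\fA^{**}$ by
\[
\kappa(b)=\kappa_0(b1_{Y_0})+b(1-1_{X_0}).
\]
The first term is tame by Lemma~\ref{L:transfer}. The second is tame because it is a norm limit of finite sums $\sum a_gu_g$ with Borel coefficients. Since $\phi'_{gx}=\kappa(u_g)\cdot\phi'_x$, Theorem~\ref{T:key} proves the claim.

\smallskip\noindent\textit{Claim 2. The set $X''$ is amenable.}

Let $\nu$ be a quasi-invariant probability measure on $X''$ and let $\pi=\int^\oplus\pi_x\,d\nu(x)$. Then $\pi(\fA)''\simeq L^\infty(X,\nu)\vn G$ and $\pi(1_{Y_0})=0$. Hence $\pi(C(Y))''=L^\infty(Y,\eta)$ for a quasi-invariant probability measure $\eta$ on $Y\setminus Y_0$. This measure is amenable, so we may choose $m^j_s\in L^\infty(Y,\eta)$ as in \eqref{eq:reiter}. Any point-weak* cluster point of the maps
\[
T\longmapsto\sum_{s\in\La}m^j_s\,\pi(v_s)T\pi(v_s)^*,\qquad T\in\pi(C(Y))',
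\]
is a conditional expectation of the type I algebra $\pi(C(Y))'$ onto $\pi(\fA)'$. Therefore $\pi(\fA)'$ is injective, and so is $\pi(\fA)''$. Thus $\nu$ is amenable. This proves the claim and the theorem.
\end{proof}

An ergodic non-amenable measure gives no mass to an amenable invariant Borel set. We therefore obtain the following.

\begin{corollary}\label{C:measures}
In the setting of Theorem~\ref{T:main}, the map $\nu\mapsto\tau_*\nu$ is a bijection between the non-amenable ergodic quasi-invariant probability measures on $X_\fr$ and those on $Y_\fr$. For every such $\nu$, the map $\tau$ is an orbit equivalence between the actions on $(X,\nu)$ and $(Y,\tau_*\nu)$.
\end{corollary}

We next apply Theorem~\ref{T:main} to subgroups of $H=\PSL$ acting on the circle $\bbT=\mathbb P^1(\bbR)$. Fix a probability measure $\mu$ on $H$ equivalent to Haar measure. The left translation action of a countable dense subgroup $\Gamma$ on $H$ is \emph{strongly ergodic} if $\mu(\gamma S_j\triangle S_j)\to0$ for all $\gamma\in\Gamma$ implies $\mu(S_j)(1-\mu(S_j))\to0$. Boutonnet, Ioana and Salehi Golsefidy proved that this holds whenever $\Gamma$ is dense and consists of matrices with algebraic entries \cite[Theorem A and Section 1.3]{BISG}.

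Ioana \cite{Io} proved orbit equivalence rigidity for actions of such groups on homogeneous spaces, with the Lebesgue measure class on both sides. Here nothing is known in advance about the image of Lebesgue measure under $\tau$. We therefore need the following variant, which we prove by his method.

\begin{proposition}\label{P:mobius}
Let $\Gamma,\La\subseteq H$ be countable subgroups, with $\Gamma$ dense and strongly ergodic on $H$. Let $\tau\colon X_0\to\bbT$ be an injective Borel map on a $\Gamma$-invariant Borel set of full Lebesgue measure, such that $\tau(\Gamma x)=\La\tau(x)$ for all $x\in X_0$. Then $\La=m\Gamma m^{-1}$ for some $m\in\PGL$.
\end{proposition}

\begin{proof}
Choose a Borel map $c\colon\Gamma\times X_0\to\La$ with $\tau(\gamma x)=c(\gamma,x)\tau(x)$. For a quadruple $z=(z_1,\dots,z_4)$ of distinct points of $\bbT$, let $K_z(g)$ be the cross ratio of $\tau(gz_1),\dots,\tau(gz_4)$. It is defined for almost every $g\in H$. We have $K_z(\gamma g)=K_z(g)$ whenever the four elements $c(\gamma,gz_i)$ coincide.

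Fix $o\in\bbT$. Points near $o$ are images of $o$ under small rotations, and right translation on $H$ is continuous in measure. Hence, for each $\gamma\in\Gamma$,
\[
\mu\{g\mid K_z(\gamma g)\ne K_z(g)\}\longrightarrow0\quad\text{as }z_1,\dots,z_4\to o.
\]
By strong ergodicity, a Borel function that is sufficiently invariant in this sense, under a suitable finite subset of $\Gamma$, is constant off a set of prescribed small measure \cite[Lemma 2.3]{Io}. Put $\eps=1/100$. We obtain an open arc $I\ni o$ such that each $K_z$, with $z\in I^4$, is constant on a set of measure at least $1-\eps$.

Let $\ell_I$ be normalized Lebesgue measure on $I$. The equality $K_z(g)=K_z(g')$ fails on a set of triples $(g,g',z)$ of measure at most $2\eps$. By Fubini's theorem there are $g_0\in H$ and a set $S\subseteq H$ of positive measure such that
\[
\ell_I^4\{z\mid K_z(g)=K_z(g_0)\}\ge1-4\eps\quad\text{for }g\in S.
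\]
For $g\in S$, fix suitable $z_1,z_2,z_3$ and let $b(g)\in\PGL$ send $\tau(g_0z_i)$ to $\tau(gz_i)$ for $i\le3$. Then
\begin{equation}\label{eq:mob}
\ell_I\{x\mid\tau(gx)=b(g)\tau(g_0x)\}\ge1-4\eps.
\end{equation}

Replace $S$ by a subset of positive measure and small diameter, so that all the measures $g_*\ell_I$, $g\in S$, lie within $\eps$ in norm of one of them, say $\ell$. By Steinhaus' theorem, $SS^{-1}$ contains an open neighbourhood $O$ of the identity. Apply \eqref{eq:mob} to two elements $g,g'\in S$ with $t=g'g^{-1}$. It follows that for each $t\in O$ there is $\delta(t)\in\PGL$ such that
\begin{equation}\label{eq:local}
\ell\{x\mid\tau(tx)=\delta(t)\tau(x)\}\ge1-9\eps>9/10.
\end{equation}
Since $\tau$ is injective and $\ell$ has no atoms, $\delta(t)$ is unique, and $\delta(t)\ne1$ for $t\ne1$. The map $\delta$ has a Borel graph and so it is Borel. Shrink $O$ so that $\nor{t_*\ell-\ell}<1/10$ for $t\in O$. Then \eqref{eq:local} gives $\delta(st)=\delta(s)\delta(t)$ whenever $s,t,st\in O$.

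A Borel local homomorphism of Lie groups is smooth near the identity. The differential of $\delta$ is an injective endomorphism of $\mathfrak{sl}_2(\bbR)$, so it is conjugation by some $m\in\PGL$. After shrinking $O$ again, we have $\delta(t)=mtm^{-1}$ on $O$.

Put $\tau_1=m^{-1}\tau$. By \eqref{eq:local} and Fubini's theorem, there is a set $W\subseteq X_0$ of positive Lebesgue measure such that each $x\in W$ satisfies $\tau_1(tx)=t\tau_1(x)$ for a non-null set of $t\in H$. If $\tau_1(x)\ne x$, then $t\mapsto(tx,t\tau_1(x))$ is a submersion $H\to\bbT^2$. The preimage of the graph of $\tau_1$ would then be null, a contradiction. Hence $\tau=m$ on $W$.

Let $\La'=m^{-1}\La m$. For $x,x'\in W$ we now have $x'\in\Gamma x$ if and only if $x'\in\La'x$. Choose a neighbourhood $O'$ of the identity such that $W\cap t^{-1}W$ has positive measure for $t\in O'$. Both groups are countable, and a M\"obius transformation is determined by three points. Therefore $\Gamma\cap O'=\La'\cap O'$. A dense subgroup of a connected group is generated by its intersection with any neighbourhood of the identity. So $\Gamma\subseteq\La'$. Then $\La'$ is dense as well, and $\La'\subseteq\Gamma$.
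\end{proof}

\begin{theorem}\label{T:circle}
Let $\Gamma\subseteq\PSL$ be a dense subgroup with algebraic entries. Assume that, as an abstract group, $\Gamma$ is free of finite rank, or more generally torsion-free and admissible. For any countable subgroup $\La\subseteq\PSL$ the following are equivalent:
\begin{enumerate}
\item $C(\bbT)\rtimes_r\Gamma$ and $C(\bbT)\rtimes_r\La$ are isomorphic.
\item $\Gamma$ and $\La$ are conjugate in $\PGL$.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (2) implies (1). Assume (1). The points with non-trivial stabilizer in $\La$ form a countable set, and their stabilizers are solvable. This set is therefore amenable, and Theorem~\ref{T:main} applies.

Lebesgue measure on $\bbT$ is ergodic for $\Gamma$ and is concentrated on the free points. It is not amenable, because the translation action on $H$ is an extension which is strongly ergodic, and hence non-amenable \cite[Section 1.3]{BISG}. So $X_0$ has full Lebesgue measure, and Proposition~\ref{P:mobius} gives (2).
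\end{proof}

\begin{example}
Let $s\in(0,1)$ be an algebraic number with a Galois conjugate of modulus at least $2$, for instance $s=\sqrt{k^2+1}-k$ with $k=1,2,\dots$. Consider the two-variable system on $\bbT=\bbR\cup\{\infty\}$ given by
\[
\sigma_1(x)=x+s,\qquad\sigma_2(x)=\frac{x}{sx+1}.
\]
These maps freely generate a group $\Gamma_s$, by ping-pong applied to the Galois conjugate. Since $s^2<1$, Shimizu's lemma shows that $\Gamma_s$ is not discrete. Being Zariski dense, it is dense.

The algebras $C(\bbT)\rtimes_r\Gamma_s$ are simple and purely infinite \cite{LS}. By the Pimsner--Voiculescu sequence \cite{PiV}, they all have $K_0\simeq K_1\simeq\bbZ^3$, with the unit representing a basis vector. Nevertheless they are pairwise non-isomorphic. Indeed, by Nielsen's theorem the commutator of a basis of $\bbF_2$ is unique up to conjugacy and inversion. Its trace in $\Gamma_s$ is $2+s^4$, so by Theorem~\ref{T:circle} the $\ca$-algebra determines $s$.
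\end{example}

\section{Concluding remarks and open problems}

When $\La$ is arbitrary, the assumption on $Y\setminus Y_\fr$ in Theorem~\ref{T:main} cannot be dropped.

\begin{example}
Let $\La=(\bbZ/2\bbZ)\wr\bbF_2$ act on a point. Its reduced crossed product is $\ca_r(\La)\simeq C(X)\rtimes_r\bbF_2$, where $X=\{0,1\}^{\bbF_2}$ is the Bernoulli shift. Here $Y_\fr$ is empty, whereas $X_\fr$ carries an invariant probability measure and so is not amenable.
\end{example}

Our results give no information about the amenable part of a system. In particular we have not been able to remove the exceptional sets from Theorem~\ref{T:main}.

\begin{question}
Suppose that two free actions of finitely generated free groups on compact metrizable spaces have isomorphic reduced crossed products. Are they Borel orbit equivalent?
\end{question}

Orbit equivalence off an amenable set is not a complete invariant in general, as irrational rotations already show. The known classification of amenable systems suggests combining it with $K$-theory.

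\begin{question}
For free minimal actions of free groups on the Cantor set, which conditions on an orbit equivalence $\tau$ as in Theorem~\ref{T:main}, together with an isomorphism of Elliott invariants, guarantee that the reduced crossed products are isomorphic?
\end{question}

Finally, algebraicity enters Theorem~\ref{T:circle} only through strong ergodicity.

\begin{question}
Does Theorem~\ref{T:circle} hold for every finitely generated dense free subgroup of $\PSL$?
\end{question}

\end{document}
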